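\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\CH}{\mathrm{CH}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Rigidity by counting generic branches]{Rigidity of a Souslin tree by counting its generic branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lamei Ramandi: consistently with $\GCH$, some Souslin tree forces itself to be a Kurepa tree which is rigid on every club. The proof uses the $\aleph_2$ branches to obtain the rigidity, by a pigeonhole argument which does not depend on how the branches were produced.
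\end{abstract}

\maketitle

\section{Introduction}

A Souslin tree is an $\omega_1$-tree in which all chains and antichains are countable. Forcing with such a tree adds a branch to it, and may add many. Fuchs and Hamkins \cite{FuchsHamkins} compared the number of these branches with the rigidity of the tree, and Fuchs \cite{Fuchs} extended the comparison to rigidity on clubs. In response to the questions in \cite{Fuchs}, Lamei Ramandi proved the following.

\begin{thm}[{\cite[Theorem 1.1]{LR}}]\label{main}
If $\ZFC$ is consistent, then so is $\ZFC+\GCH$ together with the existence of a Souslin tree $S$ with the following property. In every generic extension by $S$, the tree $S$ is Kurepa, and $S\rest C$ is rigid for each club $C\subseteq\omega_1$ of that extension.
\end{thm}

\noindent
We give a simpler proof. Rigidity is understood in the strong sense that the identity is the only self-embedding. We also show that no cone of $S\rest C$ embeds into a cone with an incomparable root, as in \cite[Lemma 4.4]{LR}, and that distinct cones are not isomorphic.

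In \cite{LR}, a Souslin tree $T$ is forced together with $\aleph_2$ partial automorphisms, and $S$ is a generic subset of $T$. Rigidity is then proved in a three-step iteration, by diagonalizing against all compositions of the partial automorphisms over an elementary submodel. We take two ideas from that paper: the use of a generic subset, and the device of leaving a long gap in it where the image of a node has to lie. What is new is that we add the generic branch \emph{before} the generic subset, as the product lemma allows. At that point $T$ has $\aleph_2$ branches and the remaining poset has only $\aleph_1$ conditions. So one condition decides where an embedding sends $\aleph_2$ branches, and two of these branches tell us where to put the gap. This replaces the whole diagonalization, and $T$ no longer has to be generic.

Suitable trees $T$ are well known. Jensen obtained a Souslin tree with $\aleph_2$ automorphisms from $\diamondsuit^+$, Jech \cite{Jech} by forcing, and Bilaniuk \cite{Bilaniuk} from $\diamondsuit$ and a Kurepa tree; see \cite[Section 1]{KS} for this history. Lemma \ref{tree} is a form of Bilaniuk's result, and we prove it only to keep the paper self-contained. Control over the images of branches is also the source of rigidity for Krueger's Kurepa tree \cite{Krueger}, which is obtained by a countable support power of a free Souslin tree.

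Section 2 constructs $T$. Section 3 treats generic subsets of Kurepa trees and ends with the proof of Theorem \ref{main}.

Our terminology agrees with \cite{LR}. An \emph{$\omega_1$-tree} has height $\omega_1$ and countable levels. Its $\alpha$th level is $T(\alpha)$, and $T(<\alpha)$ is the union of the earlier levels. A \emph{branch} is a chain meeting every level. An $\omega_1$-tree is \emph{Kurepa} if it has at least $\aleph_2$ branches, and \emph{everywhere Kurepa} if each node lies on at least $\aleph_2$ branches. A tree is \emph{pruned} if each node has extensions in all higher levels, and \emph{splitting} if each node has at least two immediate successors. An \emph{embedding} is an injection $f$ with $s<t\iff f(s)<f(t)$. A subset $S$ of a tree carries the inherited order and has its own height function $\Ht_S$. We write
\[
S_x=\{s\in S: x\leq s\},\qquad S\rest C=\{s\in S:\Ht_S(s)\in C\},
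\]
and $S_x\rest C=S_x\cap(S\rest C)$. As in \cite{LR}, distinct nodes of a limit level are allowed to have the same predecessors. This happens both in the tree $S$ of \cite{LR} and in ours.

Besides the basic theory of forcing, we use three classical facts, for which we refer to \cite{Kunen}.
\begin{enumerate}
\item[(F1)] In $L$, $\GCH$ and $\diamondsuit$ hold and there is a \emph{Kurepa family}, that is, a set $\mathcal K\subseteq 2^{\omega_1}$ of size at least $\aleph_2$ such that $\{g\rest\alpha:g\in\mathcal K\}$ is countable for each $\alpha<\omega_1$.
\item[(F2)] Forcing with a pruned Souslin tree adds a branch to it, preserves cardinals, and adds no countable sequences of ground model elements.
\item[(F3)] (Silver) A $\sigma$-closed poset adds no new branches to $\omega_1$-trees of the ground model.
\end{enumerate}

\section{A Souslin tree with many translations}

The next proof is the usual $\diamondsuit$ construction of a coherent Souslin tree, with a larger group in place of the finite modifications.

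\begin{lem}\label{tree}
Assume $\diamondsuit$ and that there is a Kurepa family. Then there is a pruned splitting Souslin tree $T$ which forces itself to be everywhere Kurepa.
\end{lem}

\begin{proof}
View $2^{\omega_1}$ as a group under pointwise addition modulo $2$. Let $\Gamma$ be the subgroup generated by a Kurepa family and the functions of finite support. Then $|\Gamma|\geq\aleph_2$, and $\{g\rest\alpha:g\in\Gamma\}$ is countable for each $\alpha<\omega_1$. For $t\in2^\alpha$ and $g\in\Gamma$ we abbreviate $t+(g\rest\alpha)$ to $t+g$.

Transfer a $\diamondsuit$-sequence along a bijection between $\omega_1$ and $2^{<\omega_1}$. This gives $\Seq{A_\alpha:\alpha<\omega_1}$ such that, for every downward closed $\omega_1$-tree $T\subseteq2^{<\omega_1}$ and every $A\subseteq T$, we have $A\cap T(<\alpha)=A_\alpha$ for stationarily many $\alpha$.

We recursively choose $t_\alpha\in2^\alpha$ with $t_\alpha\rest\beta\in T(\beta)$ for all $\beta<\alpha$, and put
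\[
T(\alpha)=\{t_\alpha+g:g\in\Gamma\}.
\]
For any such choices, the tree built so far is downward closed, its levels are countable, and each $g\in\Gamma$ acts on it as an automorphism. It is also pruned: if $\beta<\alpha$, each $s\in T(\beta)$ has the form $(t_\alpha\rest\beta)+g$, and so lies below $t_\alpha+g$.

Let $t_0=\emptyset$ and $t_{\alpha+1}=t_\alpha{}^\frown0$. Since $\Gamma$ contains the functions of finite support, $T$ will be splitting. For limit $\alpha$, let $t_\alpha$ be the union of an increasing $\omega$-sequence in $T(<\alpha)$ with heights cofinal in $\alpha$. If $A_\alpha$ is a maximal antichain of $T(<\alpha)$, then so is each of its countably many translates $A_\alpha+g$, and we choose the sequence to pass above an element of each translate. In this case every node $t_\alpha+g$ of $T(\alpha)$ extends an element of $A_\alpha$.

Let $A$ be a maximal antichain of the resulting tree $T$. For club many $\alpha$, the set $A\cap T(<\alpha)$ is maximal in $T(<\alpha)$, and for some limit $\alpha$ among these it equals $A_\alpha$. Every node of height at least $\alpha$ then extends an element of $A_\alpha$, so $A=A_\alpha$ is countable. As $T$ is splitting, it has no uncountable chain either. Thus $T$ is Souslin.

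Finally, let $b\in2^{\omega_1}$ be the union of a generic branch, and let $t\in T(\alpha)$. The set $\{g\in\Gamma:(b\rest\alpha)+g=t\}$ is a coset of the subgroup $\{g\in\Gamma:g\rest\alpha=0\}$, which has countable index in $\Gamma$. So it has size at least $\aleph_2$, also in the extension by (F2). For $g$ in this coset, the functions $b+g$ give distinct branches of $T$ through $t$.
\end{proof}

\section{Generic subsets of Kurepa trees}

\begin{defn}
For an $\omega_1$-tree $T$, let $P_T$ be the set of all functions $p:T(<\alpha_p)\to2$ with $\alpha_p<\omega_1$, ordered by reverse inclusion. A generic filter $G\subseteq P_T$ determines the set
\[
S=\{t\in T: p(t)=1\text{ for some }p\in G\}.
\]
\end{defn}

The poset $P_T$ is $\sigma$-closed. Under $\CH$ it has size $\aleph_1$, and so it preserves cardinals.

\begin{lem}\label{basic}
If $T$ is a pruned $\omega_1$-tree, then $P_T$ forces the following.
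\begin{enumerate}
\item $S$ is an $\omega_1$-tree and is dense in $T$.
\item $S\cap T(\delta)\subseteq S(\delta)$ for club many $\delta$.
\item The map $c\mapsto c\cap S$ is an injection from the branches of $T$ into the branches of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
By genericity, $E=\{\beta:T(\beta)\subseteq S\}$ is unbounded in $\omega_1$. For $s\in S\cap T(\delta)$ we have $\otp(E\cap\delta)\leq\Ht_S(s)\leq\delta$. This gives (1), and it gives (2) since $\otp(E\cap\delta)=\delta$ on a club. If $c$ is a branch of $T$, then $c\cap S$ is cofinal in $c$ and downward closed in $S$, which gives (3).
\end{proof}

The following lemma is the main step.

\begin{lem}\label{key}
Assume $\CH$ and let $T$ be everywhere Kurepa. Then $P_T$ forces that, for all incomparable $x,y\in S$ and all clubs $C$, there is no embedding of $S_x\rest C$ into $S_y$.
\end{lem}

\begin{proof}
Suppose $p_0$ forces that $x,y,\dot C$ and $\dot f:\dot S_x\rest\dot C\to\dot S_y$ form a counterexample. Let $c$ be a branch of $T$ through $x$. By Lemma \ref{basic}(3), $p_0$ forces that $c\cap\dom\dot f$ is uncountable. Its image, which we denote by $\dot f[c]$, is then an uncountable chain, whose downward closure in $T$ is a branch through $y$. By (F3) there are $p_c\leq p_0$ and a ground model branch $c^*$ through $y$ such that
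\[
p_c\Vdash\dot f[c]\subseteq c^*.
\]
Since $|P_T|=\aleph_1$, there are a condition $p$ and a set $B$ of $\aleph_2$ branches through $x$ such that $p_c=p$ for all $c\in B$. If $c,e\in B$ are distinct, then $c^*\neq e^*$, because $p$ forces that $c$ and $e$ contain incomparable elements of $\dom\dot f$, and these have incomparable images.

By Lemma \ref{basic}(2) and the injectivity of $\dot f$, there is a name $\dot D$ which $p$ forces to be a club subset of $\dot C$ all of whose elements $\delta$ satisfy
\begin{equation}\label{closure}
\delta>\Ht_T(x),\quad \dot S\cap T(\delta)\subseteq\dot S(\delta),\quad \dot f^{-1}[T(<\delta)]\subseteq T(<\delta).
\end{equation}
Choose $p=q_0\geq q_1\geq\cdots$ and ordinals $\delta_n$ such that $\alpha_{q_n}<\delta_n<\alpha_{q_{n+1}}$ and $q_{n+1}\Vdash\delta_n\in\dot D$. Put $q=\bigcup_nq_n$ and $\delta=\sup_n\delta_n$. Then $\dom q=T(<\delta)$ and $q\Vdash\delta\in\dot D$.

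As $T(\delta)$ is countable, two distinct branches $c,e\in B$ pass through the same node $u\in T(\delta)$. The set
\[
Z=(c^*\cap e^*)\setminus T(<\delta)
\]
is countable, since $c^*\neq e^*$. It does not contain $u$, since $x<u$ and $y\in c^*$. Moreover, $q$ is undefined on $Z\cup\{u\}$. So there is $r\leq q$ which takes the value $1$ at $u$ and the value $0$ on all of $Z$.

By \eqref{closure}, $r$ forces that $u\in\dom\dot f$ and $\dot f(u)\notin T(<\delta)$. Since $u\in c\cap e$, it also forces $\dot f(u)\in c^*\cap e^*$. Hence $r\Vdash\dot f(u)\in Z\cap\dot S$, whereas $r\Vdash Z\cap\dot S=\emptyset$. This is a contradiction.
\end{proof}

\begin{lem}\label{rigid}
Assume $\CH$ and let $T$ be splitting and everywhere Kurepa. Then $P_T$ forces that $S$ is Kurepa and that, for every club $C$, the tree $S\rest C$ is rigid and has no two distinct isomorphic cones.
\end{lem}

\begin{proof}
Work in the extension. By Lemma \ref{basic}, $S$ is Kurepa. Let $C$ be a club, $s\in S\rest C$, and $f:S_s\rest C\to S$ an embedding. We claim that $f(s)\leq s$. By Lemma \ref{key}, $f(s)$ is comparable with $s$, so suppose $f(s)>s$. Some immediate successor of $s$ in $T$ is incomparable with $f(s)$, and on a branch through this successor we find $x\in S_s\rest C$ incomparable with $f(s)$. Then $x$ is incomparable with $f(x)>f(s)$, and $f$ embeds $S_x\rest C$ into $S_{f(x)}$, contrary to Lemma \ref{key}.

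A self-embedding of a tree cannot lower heights, so by the claim every self-embedding of $S\rest C$ is the identity. Applying the claim to an isomorphism between two cones of $S\rest C$ and to its inverse shows that the cones have the same root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $V=L$. By (F1) we can fix $T$ as in Lemma \ref{tree}. Let $G\subseteq P_T$ be $V$-generic and let $S$ be the corresponding subset of $T$. Since $P_T$ is $\sigma$-closed and has size $\aleph_1$, $\GCH$ holds in $V[G]$. Also $T$ remains Souslin: given a name for an uncountable chain or antichain, a decreasing $\omega_1$-sequence of conditions deciding its elements would produce one in $V$. So, by Lemma \ref{basic}(1), $S$ is a Souslin tree in $V[G]$.

Since $S$ is dense in $T$, every generic extension of $V[G]$ by $S$ has the form $V[G][b]$, where $b$ is $T$-generic over $V[G]$. By the product lemma, $b$ is $T$-generic over $V$, the filter $G$ is generic over $V[b]$, and
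\[
V[G][b]=V[b][G].
\]
By (F2), $V[b]$ satisfies $\CH$ and has the same poset $P_T$ as $V$. By Lemma \ref{tree}, $T$ is splitting and everywhere Kurepa in $V[b]$. Thus Lemmas \ref{key} and \ref{rigid} apply with $V[b]$ as the ground model. In particular, in $V[G][b]$ the tree $S$ is Kurepa and $S\rest C$ is rigid for every club $C\subseteq\omega_1$.
\end{proof}

\end{document}
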